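\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,cite}
\def\bbc{\mathbb{C}}
\def\tr{\mathrm{tr\,}}
\def\ad{\mathrm{ad}}
\def\diag{\mathrm{diag\,}}
\def\rmi{\mathrm{i}}
\def\fm{\mathfrak{m}}
\def\fk{\mathfrak{k}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cD{\mathcal{D}}
\def\cO{\mathcal{O}}
\def\pf{\noindent{\bf Proof:} }
\def\eop{\qquad$\blacksquare$\medskip}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{corol}{Corollary}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\begin{document}
\title{An Integrability Criterion for Generalized Heisenberg\\ Ferromagnet Equations with a Polynomial Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study matrix equations $\rmi S_t=\sum k_{rs}(S^rS_xS^s)_x$ with a polynomial constraint on $S$. For a cubic constraint with simple roots, Valchev recently found coefficients for which a Lax pair exists. We construct Lax pairs and commuting flows for every polynomial constraint, whether or not $S$ is diagonalizable. Our main result is a converse. For diagonalizable $S$ with any spectrum, one invariant polynomial symmetry whose linear part has order at least three forces the equation to belong to this hierarchy. In particular, Valchev's conditions are necessary. If the leading coefficient of the equation is invertible, the same holds for arbitrary local symmetries, and in the integrable case we find all of them up to point symmetries. We also classify the integrable orthogonal and symplectic reductions of the cubic equation, where one further case appears on two series of orbits.
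\end{abstract}

\section{Introduction}\label{intro}

In \cite{valchev}, extending his earlier work \cite{generic}, Valchev considered the equation
\begin{equation}
\rmi S_t=a[S,S_{xx}]+b[S^2,S_x]_x+c(S^2S_xS)_x+d(SS_xS)_x,\qquad S^3=pS^2+qS,
\label{cubic}\end{equation}
for a complex $n\times n$ matrix $S(x,t)$. His main theorem assumes $q(p^2+4q)\neq0$. It states that (\ref{cubic}) is the compatibility condition of the operators
\begin{equation}
L(\lambda)=\rmi\partial_x-\lambda S,\qquad A(\lambda)=\rmi\partial_t+\lambda V_1+\lambda^2V_2
\label{lax}\end{equation}
whenever, for some $\alpha,\beta\in\bbc$,
\begin{equation}
a=\frac{\alpha(p^2+q)-\beta pq}{q^2},\quad b=\frac{\beta q-\alpha p}{q^2},\quad
c=\frac{2\alpha(p^2+3q)-2\beta pq}{q^2(p^2+4q)},\quad d=-\frac{pc}{2}.
\label{coef}\end{equation}
This leaves open what happens for other coefficients, for the excluded values of $p$ and $q$, and for constraints of higher degree.

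Many integrable equations of this kind are known. The prototype is the Heisenberg ferromagnet equation \cite{takht,zakhtakh}. For diagonalizable $S$ the hierarchies of $L(\lambda)$ are described by recursion operators in pole gauge, see \cite{book,grah,valyan}. Golubchik and Sokolov \cite{golsok} obtained magnet equations from $\mathbb Z$-graded Lie algebras, and Bernatska and Holod \cite{holod} derived one on the generic orbits of $\mathrm{SU}(3)$. These works construct integrable equations. Our main concern is to prove that there are no others in the class
\begin{equation}
\rmi S_t=(\widehat KS_x)_x,\qquad \varphi(S)=0.
\label{ghf}\end{equation}
Here $\varphi$ is a nonzero polynomial, $K(y,z)=\sum k_{rs}y^rz^s$, and $\widehat KX=\sum k_{rs}S^rXS^s$. We call (\ref{ghf}) the generalized Heisenberg ferromagnet equation (GHF).

We test integrability by higher symmetries \cite{msy}, so that nothing is assumed about the form of a Lax pair. Let $S$ be diagonalizable with distinct eigenvalues $\mu_1,\ldots,\mu_N$. The criterion is that
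\begin{equation}
K(\mu_i,\mu_j)=\frac{f_i-f_j}{(\mu_i-\mu_j)^2},\qquad i\neq j,
\label{manakov}\end{equation}
for some numbers $f_i$. This is the analogue of Manakov's condition for the rigid body \cite{manakov}. A single higher symmetry, in the sense made precise in Theorems \ref{th_crit} and \ref{th_all}, implies (\ref{manakov}) and hence infinitely many symmetries. For general evolution systems such an implication is false \cite{bsw}.

Section \ref{prel} sets up the notation. Section \ref{laxsec} gives the Lax pairs for arbitrary $\varphi$. The criterion is proved in Section \ref{crit} and extended to all local symmetries in Section \ref{local}. Section \ref{reduction} treats the orthogonal and symplectic reductions, and the last section lists what remains open.

\section{Algebraic Preliminaries}\label{prel}

Let $\cO$ be the conjugacy class of a diagonal matrix with distinct eigenvalues $\mu_1,\ldots,\mu_N$ of arbitrary positive multiplicities. For $S\in\cO$ with spectral projectors $P_i$ put
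\[\fm_{ij}=P_i\,\mathfrak{gl}(n,\bbc)P_j,\qquad \fm=\bigoplus_{i\neq j}\fm_{ij},\qquad \fk=\ker\ad_S .\]
The subscripts $\fm$ and $\fk$ denote projections. We identify an array of numbers $\sigma_{ij}$, $i\neq j$, with the operator $\sigma$ on $\fm$ that multiplies $\fm_{ij}$ by $\sigma_{ij}$. We use the arrays
\[\mu_{ij}=\mu_i-\mu_j,\qquad \kappa_{ij}=K(\mu_i,\mu_j),\qquad \theta_{ij}=\mu_{ij}\kappa_{ij}.\]
The matrix units are denoted by $E_{ij}$.

A \emph{local function} is a holomorphic function of $S\in\cO$ and finitely many of its $x$-derivatives, defined on a coordinate polydisc of the jet space. A \emph{field} is a local function $\xi$ with values in $\fm$. Its \emph{order} is that of the highest derivative of $S$ in it. It defines an evolutionary derivation $\partial_\xi$ by $\partial_\xi S=[\xi,S]$.

The derivation $\nabla_\xi=\partial_\xi-\ad_\xi$ is the canonical connection of $\cO$, see \cite{kn}. It annihilates $S$, so it commutes with all constant arrays. From $[\partial_\xi,\partial_\eta]S=[\partial_\xi\eta-\partial_\eta\xi-[\xi,\eta],S]$ we get $[\partial_\xi,\partial_\eta]=\partial_{\{\xi,\eta\}}$, where
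\begin{equation}
\{\xi,\eta\}=\nabla_\xi\eta-\nabla_\eta\xi+[\xi,\eta]_\fm,\qquad
[\nabla_\xi,\nabla_\eta]=\nabla_{\{\xi,\eta\}}-\ad_{[\xi,\eta]_\fk}.
\label{bracket}\end{equation}
Define the field $u$ by $S_x=[u,S]$, and put $D=\nabla_u$ and $u_j=D^ju$. For fixed $S$, the matrices $u_0,u_1,\ldots\in\fm$ are free coordinates on the jets. Since $\{u,\xi\}=0$ for every field,
\begin{equation}
\nabla_\xi u=D\xi+[u,\xi]_\fm,\qquad [\nabla_\xi,D]=\ad_{[u,\xi]_\fk}.
\label{nablau}\end{equation}

\begin{lem}\label{l_tan}
Equation (\ref{ghf}) is tangent to $\cO$ if and only if $\kappa_{ji}=-\kappa_{ij}$ for $i\neq j$. In that case it reads
\begin{equation}
\rmi S_t=[v,S],\qquad v=\kappa Du+\mu^{-1}[u,\theta u].
\label{v}\end{equation}
\end{lem}
\pf We have $\widehat KS_x=-\theta u$, so $(\widehat KS_x)_x=-\theta Du-[u,\theta u]$. The $\fk$-component of $[u,\theta u]$ is $\sum(\theta_{ji}-\theta_{ij})P_iuP_juP_i$. It vanishes for all $u$ exactly when $\theta$ is symmetric.\eop

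From now on $\kappa$ is antisymmetric. For $\mathcal H=\frac12\int\tr(u\,\theta u)\,\mathrm dx$, formula (\ref{nablau}) gives $\partial_\xi\mathcal H=\int\tr(\xi[v,S])\,\mathrm dx$. Thus (\ref{v}) is Hamiltonian for the standard symplectic form of the orbit.

A \emph{local symmetry} is a field $\eta$ with $\{v,\eta\}=0$. It is a \emph{point symmetry} if its order is zero. We call a field \emph{invariant} if it is polynomial in the $u_j$ and equivariant under conjugation. Every flow on $\cO$ given by a noncommutative polynomial in $S,S_x,\ldots$ is of this type. On invariant fields $\nabla_\xi$ acts by the chain rule through the $u_j$ alone.

Give $u_j$ the weight $j+1$. As $v$ is homogeneous, the homogeneous components of a polynomial symmetry are symmetries. The spaces $\fm_{ij}$ are irreducible and pairwise inequivalent modules of the centralizer of $S$. Hence an invariant field of weight $m\geq1$ has the form
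\begin{equation}
\eta=\sigma u_{m-1}+\mbox{terms of degree at least two},
\label{eta}\end{equation}
with a constant array $\sigma$. We call such a symmetry \emph{dispersive} if $\sigma\neq0$. Its order is then $m$.

Define differential operators by $\cF\xi=\nabla_\xi v-[v,\xi]_\fm$ and $\cG\xi=\nabla_\xi\eta-[\eta,\xi]_\fm$. If $\eta$ has order $m$, then (\ref{nablau}) gives
\begin{gather}
\cF=\kappa D^2+F_1D+F_2,\qquad \cG=G_0D^m+G_1D^{m-1}+\cdots+G_m,\nonumber\\
F_1\xi=\mu^{-1}\left(\theta[u,\xi]_\fm+[u,\theta\xi]-[\theta u,\xi]\right).\label{F1}
\end{gather}
For a field (\ref{eta}), $G_0=\sigma$ and $G_j$ has weight $j$. The operators $\{v,\cdot\}=\nabla_v-\cF$ and $\{\eta,\cdot\}=\nabla_\eta-\cG$ commute when $\eta$ is a symmetry, by the Jacobi identity. Therefore
\begin{equation}
[\nabla_v,\cG]-[\cF,\cG]=[\nabla_\eta,\cF]-\ad_{[v,\eta]_\fk}.
\label{main}\end{equation}
\emph{The right-hand side has order at most one in $D$}, because $\nabla_\eta$ commutes with $\kappa$. This is a covariant form of the basic identity of the symmetry approach \cite{msy}.

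\begin{rem}\label{r_res}
Fix a diagonal $S$, let $T$ be a group of diagonal matrices, and let all $u_j$ lie in the subspace of $\fm$ fixed by $T$. By equivariance, invariant fields take values in this subspace, and $D$, $\nabla_v$, $\nabla_\eta$ restrict to it. The coefficients of $\cF$ and $\cG$ preserve each weight space of $T$. So for an invariant symmetry, (\ref{main}) can be restricted to any such weight space.
\end{rem}

\section{Lax Representation for an Arbitrary Constraint}\label{laxsec}

In this section we assume only that $\varphi(S)=0$. The roots of $\varphi$ may be multiple and $S$ may have any Jordan form. Put $\varepsilon=\rmi/\lambda$ and $\cL=-\lambda^{-1}L(\lambda)=S-\varepsilon\partial_x$. For a polynomial $f$ write
\[f(\cL)=\sum_{j\geq0}\varepsilon^jW_j .\]
The $W_j$ are differential operators whose coefficients are noncommutative polynomials in $S,S_x,\ldots$

\begin{theo}\label{th_lax}
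Let $m\geq1$ and let $\varphi^{m-1}$ divide $f'$. Then $W_0,\ldots,W_{m-1}$ are multiplications by matrices. The equation
\begin{equation}
\rmi S_t=(W_{m-1})_x
\label{flow}\end{equation}
is compatible with the constraint $\varphi(S)=0$, and it is equivalent to $[L(\lambda),A(\lambda)]=0$ with
\[A(\lambda)=\rmi\partial_t-\sum_{j=0}^{m-1}(-\rmi\lambda)^{m-j}W_j .\]
The flows (\ref{flow}), for all such pairs $(m,f)$, commute with each other.
\end{theo}
\pf Since $[\cL,x]=-\varepsilon$, we have $[f(\cL),x]=-\varepsilon f'(\cL)$. The constraint says that $\varphi(\cL)=O(\varepsilon)$, so $[f(\cL),x]=O(\varepsilon^m)$. Thus $W_0,\ldots,W_{m-1}$ commute with $x$ and have order zero.

Split $B=\varepsilon^{-m}f(\cL)$ as $B_-+B_+$, where $B_-$ contains the negative powers of $\varepsilon$. In the equality $[B_-,\cL]=-[B_+,\cL]$ the left side has no positive powers and the right side has no negative ones. Both therefore equal the constant term of the left side, which is $(W_{m-1})_x$. With $\partial_\tau=\rmi\partial_t$, equation (\ref{flow}) becomes $\cL_\tau=[B_-,\cL]$. This is the stated Lax representation. Moreover,
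\[\varphi(\cL)_\tau=[B_-,\varphi(\cL)]=-[B_+,\varphi(\cL)]=O(\varepsilon),\]
so $\varphi(S)_\tau=0$.

Commutativity follows by the usual splitting argument \cite{dickey}. Let $\tilde B$ and $\tilde\tau$ belong to a second flow. Then $\tilde B_\tau=[B_-,\tilde B]$ and $B_{\tilde\tau}=[\tilde B_-,B]$, whence
\[Z:=(\tilde B_-)_\tau-(B_-)_{\tilde\tau}-[B_-,\tilde B_-]=\bigl([B,\tilde B]-[B_+,\tilde B_+]\bigr)_-=0 .\]
Finally, $[\partial_\tau,\partial_{\tilde\tau}]\cL=[Z,\cL]=0$.\eop

The Lax equation contains the relations $[S,W_{j+1}]=(W_j)_x$ for $j\leq m-2$, where $W_0=f(S)$. Linearizing them about a constant $S\in\cO$ shows that (\ref{flow}) corresponds to a field (\ref{eta}) with
\begin{equation}
\sigma_{ij}=\frac{f(\mu_i)-f(\mu_j)}{\mu_{ij}^m}.
\label{disp}\end{equation}
By Hermite interpolation the values $f(\mu_i)$ can be prescribed freely.

\begin{rem}
For any Jordan form, the same linearization in a direction $X\neq0$ with $SX=\mu_iX$ and $XS=\mu_jX$ shows that (\ref{flow}) has order exactly $m$ if $f(\mu_i)\neq f(\mu_j)$. So there are flows of every order as soon as $S$ has two different eigenvalues. With one eigenvalue the order can drop: $\varphi=z^2$ and $f=z^{2m-1}$ give $W_{m-1}=(-1)^{m-1}SS_x^{m-1}$.
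\end{rem}

For $m=2$, expanding the powers of $\cL$ gives $W_1=\widehat KS_x$, where $K=-f[y,y,z]$ is a second divided difference. The polynomial $f[y,y,z]+f[y,z,z]=f'[y,z]$ maps $S_x$ to $f'(S)_x=0$. So we may also take
\begin{equation}
K=\tfrac12\left(f[y,z,z]-f[y,y,z]\right).
\label{K}\end{equation}

\begin{corol}\label{c_cubic}
Let $p,q\in\bbc$ be arbitrary. If
\begin{equation}
2d+pc=0,\qquad (p^2+4q)c=6a+4pb,
\label{plane}\end{equation}
then (\ref{cubic}) is one of the flows (\ref{flow}) and has a Lax pair of the form (\ref{lax}).
\end{corol}
\pf Let $\varphi=z^3-pz^2-qz$. The polynomials $\varphi[y,z]=y^2+yz+z^2-p(y+z)-q$ and $y\varphi[y,z]-\varphi(y)=yz(y+z-p)$ annihilate $S_x$. Reducing (\ref{K}) modulo them, we find that $f'=\varphi$ and $f'=z\varphi$ give respectively
\[(a,b,c,d)=\left(\frac p6,-\frac14,0,0\right),\qquad (a,b,c,d)=\left(-\frac{2q}{15},-\frac p{20},-\frac15,\frac p{10}\right).\]
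For all $p$ and $q$ these two vectors span the plane (\ref{plane}).\eop

When $q(p^2+4q)\neq0$, formulas (\ref{coef}) parametrize the same plane, with $\alpha=q(a+pb)$ and $\beta=qb+p(a+pb)$.

\section{The Integrability Criterion for GHF}\label{crit}

We return to the orbit $\cO$ and take $\varphi=\prod(z-\mu_i)$. For $N=2$ equation (\ref{v}) is the Heisenberg equation, so let $N\geq3$. For distinct $i,j,l$ put
\[M_{ijl}=\mu_{ij}\theta_{ij}+\mu_{jl}\theta_{jl}+\mu_{li}\theta_{li}.\]

\begin{theo}\label{th_crit}
For equation (\ref{v}) the following statements are equivalent.
\begin{enumerate}
\item[(i)] All $M_{ijl}$ vanish, that is, (\ref{manakov}) holds.
\item[(ii)] The equation is a flow (\ref{flow}) with $m=2$, and so has a Lax pair (\ref{lax}).
\item[(iii)] It has dispersive symmetries of every order $m\geq1$.
\item[(iv)] It has a dispersive symmetry of some order $m\geq3$.
\end{enumerate}
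\end{theo}

The proof needs three lemmas. In them $\eta$ is an invariant symmetry (\ref{eta}). We take $S$ diagonal, with its $i$-th diagonal entry equal to $\mu_i$ for $i\leq N$. The numbering of the eigenvalues is arbitrary. The first lemma is a divisibility condition of the kind used in \cite{bsw,mnw}.

\begin{lem}\label{l_div}
Let $m\geq1$ and
\begin{gather*}
Q=\kappa_{12}y^2+\kappa_{23}z^2-\kappa_{13}(y+z)^2,\qquad C=\sigma_{12}y^m+\sigma_{23}z^m-\sigma_{13}(y+z)^m,\\
\Gamma=\frac{\theta_{23}-\theta_{12}}{\mu_{13}}(y+z)-\kappa_{12}y+\kappa_{23}z .
\end{gather*}
Then $\Gamma C=gQ$ for some polynomial $g(y,z)$.
\end{lem}
\pf Let $u=w_1E_{12}+w_2E_{23}+w_3E_{13}$, with all $u_j$ of the same shape. By equivariance under diagonal matrices, $v$ and $\eta$ have this shape too. Their $E_{12}$ and $E_{23}$ components are linear, and their $E_{13}$ components are linear in $w_3$ plus bilinear in $w_1,w_2$. All commutators of $u,v,\eta$ have zero $\fk$-component, so $D,\nabla_v,\nabla_\eta$ commute. Let $y$ and $z$ denote $D$ acting on $w_1$ and $w_2$ respectively. By (\ref{nablau}), for some polynomial $g$,
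\begin{align*}
\nabla_vw_1&=\kappa_{12}D^2w_1,&\nabla_vw_2&=\kappa_{23}D^2w_2,&\nabla_vw_3&=\kappa_{13}D^2w_3+\Gamma w_1w_2,\\
\nabla_\eta w_1&=\sigma_{12}D^mw_1,&\nabla_\eta w_2&=\sigma_{23}D^mw_2,&\nabla_\eta w_3&=\sigma_{13}D^mw_3+gw_1w_2 .
\end{align*}
The equality $\nabla_\eta\nabla_vw_3=\nabla_v\nabla_\eta w_3$ is the assertion.\eop

Regard the pairs $12,13,23,21,31,32$, in this cyclic order, as the vertices of a hexagon. Two vertices are adjacent exactly when the corresponding roots of $\mathfrak{sl}(3)$ differ by a root. An \emph{arc} is a maximal set of consecutive vertices on which $\kappa$ is constant.

\begin{lem}\label{l_arc}
Let $m\geq3$ and $M=M_{123}\neq0$. Put
\[\omega_1=\frac M{\mu_{12}\mu_{13}},\qquad\omega_2=\frac M{\mu_{21}\mu_{23}},\qquad\omega_3=\frac M{\mu_{31}\mu_{32}} .\]
\begin{enumerate}
\item[(a)] If $N\geq4$, then $\sum_{i\leq3}\sigma_{i4}\omega_i=\sum_{i\leq3}\sigma_{4i}\omega_i=0$.
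\item[(b)] The array $\sigma$ is constant on each arc. If it is nonzero there, the sum of $\omega_i-\omega_j$ over the vertices $ij$ of the arc is zero.
\end{enumerate}
\end{lem}
\pf We evaluate the coefficients of (\ref{main}) at the point
\[u_0=E_{12}+E_{23}+E_{31},\qquad u_1=u_2=\cdots=0 .\]
Here $v$ is the sum of $\mu_{13}^{-1}(\theta_{23}-\theta_{12})E_{13}$ and its cyclic images. Hence $\Omega:=[u,v]_\fk=\sum_{i\leq3}\omega_iE_{ii}$. At this point the $D$-derivative of every polynomial in the $u_j$ vanishes. Let $F(k)$ and $G(k)$ be the matrix polynomials obtained from $\cF$ and $\cG$ by replacing $D$ with a number $k$. Since $[\nabla_v,D]=\ad_\Omega$ and $m-1\geq2$, identity (\ref{main}) gives
\begin{equation}
[F(k),G(k)]=Yk^{m-1}+O(k^{m-2}),\qquad Y=m\sigma\,\ad_\Omega+\nabla_vG_1 .
\label{symbol}\end{equation}
The operator $G_1$ is linear in $u$ and equivariant. So $G_1$ and $\nabla_vG_1$ have zero diagonal in the basis of matrix units.

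By Remark \ref{r_res} we may restrict (\ref{symbol}) to the span of $E_{14},E_{24},E_{34}$, or to that of their transposes. Taking the trace gives (a).

For (b), restrict to the span of the six matrix units of the hexagon. By equivariance, $F_1$ and $G_1$ have entries only between adjacent vertices. If $\kappa_{ij}=\kappa_{il}$, then
\[M_{ijl}=\mu_{jl}(\theta_{jl}-\theta_{ij}-\theta_{il}).\]
Comparison with (\ref{F1}) shows that one of the two entries of $F_1$ between adjacent vertices of an arc is a nonzero multiple of $M$. The coefficient of $k^{m+1}$ in (\ref{symbol}) is $[\kappa,G_1]+[F_1,\sigma]=0$. Its entries inside an arc show that $\sigma$ is constant there.

Let $\Pi$ be the coordinate projector of an arc. Choose $U$, with entries only between adjacent vertices, so that $\tilde F_1=F_1+[\kappa,U]$ has entries only inside arcs. Conjugation by $1+U/k$ turns $F$ and $G$ into series
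\[\kappa k^2+\tilde F_1k+\tilde F_2+\tilde F_3k^{-1}+\cdots,\qquad \sigma k^m+\tilde G_1k^{m-1}+\cdots,\]
which satisfy (\ref{symbol}) with the same $Y$. The matrix $\tilde G_1=G_1+[\sigma,U]$ joins only adjacent vertices, and $[\kappa,\tilde G_1]=-[\tilde F_1,\sigma]=0$. Thus $\Pi$ commutes with $\kappa,\sigma,\tilde F_1,\tilde G_1$. From
\[Y=[\kappa,\tilde G_3]+[\tilde F_1,\tilde G_2]+[\tilde F_2,\tilde G_1]+[\tilde F_3,\sigma]\]
we obtain $\tr(\Pi Y)=0$, which is (b).\eop

\begin{lem}\label{l_zero}
If $m\geq3$ and $M_{123}\neq0$, then $\sigma$ vanishes on the whole hexagon.
\end{lem}
\pf Opposite vertices carry opposite values of $\kappa$. An arc with four or more vertices would therefore force $\kappa=0$ on the hexagon, and $M=0$. So, up to renumbering, an arc is one of
\[\{13\},\qquad\{12,13\},\qquad\{21,31\},\qquad\{12,13,23\}.\]
As $\omega_1+\omega_2+\omega_3=0$, the sums in Lemma \ref{l_arc}(b) are $\omega_1-\omega_3$, $3\omega_1$, $-3\omega_1$ and $2(\omega_1-\omega_3)$. We have $\omega_1\neq0$, and $\omega_1=\omega_3$ only if $\mu_{12}=\mu_{23}$.

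Suppose that $\sigma\neq0$ on some arc. Then we may assume that $\mu_{12}=\mu_{23}$ and that the arc is $\{13\}$ or $\{12,13,23\}$. Multiplying $\mu$ and $\theta$ by a common factor does not change $v$, so let $\mu_{12}=\mu_{23}=1$.

In Cases 1--3 the arc is $\{13\}$, so $\kappa_{13}$ differs from $\kappa_{12}$ and $\kappa_{23}$. Then $\{31\}$ is an arc as well. Only one of three distinct numbers can be the mean of the other two, so $\sigma$ vanishes at $12,21,23,32$.

\medskip\noindent\emph{Case 1: $\kappa_{12}+\kappa_{23}\neq0$.} In Lemma \ref{l_div}, $C=-\sigma_{13}(y+z)^m$ and $Q(1,-1)=-\Gamma(1,-1)=\kappa_{12}+\kappa_{23}$. So the quadratic form $Q$ is coprime to $C$ and divides the nonzero linear form $\Gamma$. This is impossible.

\medskip\noindent\emph{Case 2: $\kappa_{12}=-\kappa_{23}\neq0$.} Apply Lemma \ref{l_div} with the indices $2$ and $3$ exchanged:
\[Q=(\kappa_{13}-\kappa_{12})y^2-2\kappa_{12}yz,\qquad C=\sigma_{13}y^m,\qquad\Gamma=-(\kappa_{12}+3\kappa_{13})y-2\kappa_{13}z .\]
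At $(y,z)=(2\kappa_{12},\kappa_{13}-\kappa_{12})$ we have $Q=0$, while $C\neq0$ and $\Gamma=-2(\kappa_{13}-\kappa_{23})^2\neq0$. This is again impossible.

\medskip\noindent\emph{Case 3: $\kappa_{12}=\kappa_{23}=0$.} Rescale $v$ so that $\kappa_{13}=1$. Take $u=w_+E_{13}+w_-E_{31}$, so that $\nabla_vw_\pm=\pm D^2w_\pm$. Restrict (\ref{main}) to the span of $E_{12},E_{32}$. There
\[\cF=F_1D+F_2,\qquad F_1=\begin{pmatrix}0&-2w_+\\2w_-&0\end{pmatrix},\qquad \cG=gD^s+g_1D^{s-1}+\cdots,\]
where $1\leq s<m$, and $g\neq0$ if $s\geq2$. The matrix $g$ has weight $m-s>0$. The coefficients of $D^{s+1}$ and $D^s$ give $[F_1,g]=0$ and
\begin{equation}
\nabla_vg=F_1Dg-sgDF_1+[F_1,g_1]+[F_2,g]+\delta_{s1}\nabla_\eta F_1 .
\label{case3}\end{equation}
In particular $g=\gamma_0+\gamma_1F_1$ with scalar rational functions $\gamma_0,\gamma_1$.

Suppose that $s\geq2$, and let $j$ be the largest index such that $g$ depends on $u_j$. By (\ref{case3}), $\nabla_v\tr g$ and $\nabla_v\tr g^2$ do not contain $u_{j+2}$. Hence $\tr g=2\gamma_0$ and $\tr g^2=2\gamma_0^2-8w_+w_-\gamma_1^2$ do not depend on $u_j$. For $j\geq1$ the same then holds for $g$. For $j=0$ both traces are constants of positive weight, so $g=0$. Either conclusion is a contradiction.

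Thus $s=1$. By $[F_1,g]=0$, the upper right entry of $g$ is divisible by $w_+$. Its weight is $m-1\geq2$, so it has no linear term. The linear part of this entry of (\ref{case3}) now reads $0=-2\sigma_{13}D^mw_+$, contrary to $\sigma_{13}\neq0$.

\medskip\noindent\emph{Case 4: the arc is $\{12,13,23\}$.} Rescale $v$ so that $\kappa=1$ on it. Take $u=w_+E_{12}+w_-E_{21}$, so that again $\nabla_vw_\pm=\pm D^2w_\pm$. Restrict (\ref{main}) to the span of $E_{13},E_{23}$, where $\sigma$ is a nonzero scalar. By (\ref{F1}), $\cF=\cD^2+\Phi$ with a matrix $\Phi$ and
\[\cD=D+\Lambda,\qquad\Lambda=\begin{pmatrix}0&w_+/2\\w_-&0\end{pmatrix}.\]
With $H=\diag(1,-1)$, formula (\ref{nablau}) gives $R:=[\nabla_v,\cD]=\nabla_v\Lambda-D(w_+w_-)H$.

Write $\cG=\sigma\cD^m+g_1\cD^{m-1}+g_2\cD^{m-2}+\cdots$. The coefficient of $\cD^m$ in (\ref{main}) gives $[\cD,g_1]=0$. Since $g_1$ is linear in $u$, it vanishes. The coefficient of $\cD^{m-1}$ then gives $R=DX+[\Lambda,X]$, where $X=2g_2/(m\sigma)-\Phi$ has weight two. Let $X_1$ and $X_2$ be the linear and quadratic parts of $X$. The terms of degree one and two give successively
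\[X_1=\begin{pmatrix}0&Dw_+/2\\-Dw_-&0\end{pmatrix},\qquad X_2=-\tfrac12w_+w_-H .\]
The terms of degree three give $[\Lambda,X_2]=0$, which is false.\eop

\noindent{\bf Proof of Theorem \ref{th_crit}:} The antisymmetric array $\mu_{ij}\theta_{ij}$ has the form $f_i-f_j$ exactly when all $M_{ijl}$ vanish. In that case choose $f$ with $f(\mu_i)=f_i$ and $f'(\mu_i)=0$. The polynomial (\ref{K}) then takes the values (\ref{manakov}), which proves (ii). Theorem \ref{th_lax} and (\ref{disp}) show that (ii) implies (iii), and (iii) implies (iv).

Now let $\eta$ be an invariant symmetry of weight $m\geq3$, and suppose that $M_{123}\neq0$. We show that $\sigma=0$. For $N=3$ this is Lemma \ref{l_zero}. Otherwise let $4$ stand for any further index. Since
\[M_{123}=M_{124}+M_{234}+M_{314},\]
we may assume that $M_{124}\neq0$. Lemma \ref{l_zero} gives $\sigma_{14}=\sigma_{24}=\sigma_{41}=\sigma_{42}=0$, and Lemma \ref{l_arc}(a) gives $\sigma_{34}=\sigma_{43}=0$. So $\sigma_{ij}=\sigma_{ji}=0$ for all $j$ whenever $i$ belongs to a triple with nonzero $M$. The displayed identity shows that every index belongs to such a triple. Hence (iv) implies (i).\eop

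\begin{corol}\label{c_conv}
Let $q(p^2+4q)\neq0$ and let $S$ have three distinct eigenvalues. Equation (\ref{cubic}) is tangent to $\cO$ and has a dispersive symmetry of order at least three if and only if its coefficients are given by (\ref{coef}).
\end{corol}
\pf Here $K(y,z)+K(z,y)=yz(c(y+z)+2d)$, and the nonzero eigenvalues have sum $p$. So tangency means $2d+pc=0$. On this three-dimensional space $M_{123}$ is a linear form, which vanishes on the plane (\ref{plane}) by Corollary \ref{c_cubic}. At $(a,b,c,d)=(1,0,0,0)$ it equals $3\mu_{12}\mu_{23}\mu_{31}\neq0$. So its kernel is exactly that plane.\eop

\section{Local Symmetries and Conservation Laws of GHF}\label{local}

If the leading coefficient $\kappa$ is invertible, the symmetry need not be assumed polynomial or invariant. For equation (\ref{cubic}), invertibility means $(a^2+abp-b^2q)(2a+2bp-cq)\neq0$.

\begin{theo}\label{th_all}
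Let $N\geq3$ and $\kappa_{ij}\neq0$ for all $i\neq j$.
\begin{enumerate}
\item[(a)] If (\ref{manakov}) fails, then (\ref{v}) has no local symmetry of order at least three. It also has no local conserved density whose variational derivative has order at least three.
\item[(b)] If (\ref{manakov}) holds, every local symmetry is the sum of a point symmetry and finitely many flows (\ref{flow}). Modulo lower orders there are exactly $N-1$ independent symmetries of each order $m\geq1$.
\end{enumerate}
\end{theo}
\pf Let $\eta$ be a local symmetry of order $m\geq1$. In this proof, ``polynomial'' means polynomial in the derivatives of $S$, with coefficients holomorphic in $S$.

\medskip\noindent\emph{Step 1: $\eta$ is polynomial.} For an operator $Z$ on $\fm$, let $Z^\circ$ be its block-diagonal part with respect to the eigenspaces of $\kappa$. Put $\Lambda_u=(2\kappa)^{-1}F_1^\circ$, which is linear in $u$, and $Z'=DZ+[\Lambda_u,Z]$.

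Suppose that $Z$ has order $s\geq1$. In local coordinates, its partial derivatives in the variables of order $s$ equal those of $Z'$ in the variables of order $s+1$. By induction on $s$, $Z$ is polynomial whenever $Z'$ is. Likewise, $Z'=0$ implies that $Z$ depends only on $S$.

The coefficients of $D^{m+2},\ldots,D^2$ in (\ref{main}) read $[\kappa,G_0]=0$ and
\[[\kappa,G_j]+2\kappa DG_{j-1}+[F_1,G_{j-1}]=Y_j,\qquad1\leq j\leq m .\]
Here $Y_1=0$, and $Y_j$ is polynomial if $G_0,\ldots,G_{j-2}$ are. Suppose that these coefficients and $G_{j-1}-G_{j-1}^\circ$ are polynomial. The block-diagonal part of the $j$-th equation shows that $(G_{j-1}^\circ)'$ is polynomial, and hence so is $G_{j-1}$. The remaining part shows that $G_j-G_j^\circ$ is polynomial. By induction $G_0,\ldots,G_{m-1}$ are polynomial. They determine the partial derivatives of $\eta$ in all jet variables of positive order, so $\eta$ is polynomial. The equation with $j=1$ also gives $G_0'=0$.

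\medskip\noindent\emph{Step 2: $G_0$ is a constant array.} By Step 1, $G_0$ depends only on $S$ and $\nabla_\xi G_0=-[\Lambda_\xi,G_0]$ for all $\xi\in\fm$. We now use the holonomy argument for invariant connections \cite{kn}. By (\ref{bracket}), $G_0$ commutes with
\[R(\xi,\zeta)=[\Lambda_\xi,\Lambda_\zeta]-\Lambda_{[\xi,\zeta]_\fm}-\ad_{[\xi,\zeta]_\fk}.\]
The tensor $R$ is invariant and thus $\nabla$-parallel. Differentiating once more, we see that $G_0$ commutes with all $[\Lambda_\chi,R(\xi,\zeta)]$.

Choose any eigenbasis of $S$ and a matrix unit $E_{hk}\in\fm$. Put $\Lambda_+=\Lambda_{E_{hk}}$, $\Lambda_-=\Lambda_{E_{kh}}$ and $R=R(E_{hk},E_{kh})$. By (\ref{F1}), $\fm$ splits under these three operators into lines and planes spanned by matrix units. The planes are those spanned by $E_{hl},E_{kl}$ or by $E_{lk},E_{lh}$, with $l\neq h,k$, when both units lie in $\fm$. On the lines $\Lambda_\pm=0$, and $R=-2$ only on $\bbc E_{hk}$. On a plane,
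\[\Lambda_+=\begin{pmatrix}0&\nu_+\\0&0\end{pmatrix},\qquad\Lambda_-=\begin{pmatrix}0&0\\\nu_-&0\end{pmatrix},\qquad R=(\nu_+\nu_--1)\,\diag(1,-1).\]
If $-2$ is an eigenvalue of $R$ there, then $\nu_+\nu_-\in\{-1,3\}$, and the two operators $[\Lambda_\pm,R]$ have no common kernel on the plane. Therefore
\[\bbc E_{hk}=\ker(R+2)\cap\ker[\Lambda_+,R]\cap\ker[\Lambda_-,R],\]
and $G_0$ preserves this line. Since the eigenbasis was arbitrary, every matrix of rank one in $\fm_{ij}$ is an eigenvector of $G_0$. So $G_0$ is a scalar $\sigma_{ij}(S)$ on $\fm_{ij}$. The diagonal blocks of $[\Lambda_\xi,G_0]$ then vanish, and $\sigma_{ij}$ is constant.

\medskip\noindent\emph{Step 3: homogeneous symmetries are dispersive.} By Step 1, $\eta$ is a point symmetry plus homogeneous symmetries of positive weight. If a nonzero one has weight $w$ and order $m$, its coefficient $G_0$ has weight $w-m$. Step 2 gives $w=m$. So a homogeneous symmetry has linear part $\sigma u_{m-1}$ and is determined by it. Its bracket with an infinitesimal conjugation is a symmetry of the same weight with no linear part, and hence vanishes. The symmetry is therefore equivariant near the given point. As the centralizer of $S$ is connected, it extends to an invariant symmetry on $\cO$, and this symmetry is dispersive.

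\medskip\noindent\emph{Step 4: conclusion.} The first claim in (a) now follows from Theorem \ref{th_crit}. The Hamiltonian flow of a conserved density is a symmetry \cite{olver}, and its order is that of the variational derivative. This gives the second claim.

For (b), apply Lemma \ref{l_div} at $(y,z)=(\mu_{12},\mu_{23})$. There $Q=M_{123}=0$ and $\Gamma=2(\theta_{23}-\theta_{12})$, so $C=0$ if $\theta_{12}\neq\theta_{23}$. If $\theta_{12}=\theta_{23}$, then $\theta_{13}$ has the same nonzero value. In that case $\Gamma$ is a nonzero multiple of $\mu_{23}y-\mu_{12}z$ and $Q$ is a nonzero multiple of its square, so again $C=0$ at this point. Thus the numbers $\gamma_{ij}=\sigma_{ij}\mu_{ij}^m$ satisfy $\gamma_{ij}+\gamma_{jl}=\gamma_{il}$ for all distinct $i,j,l$. Exchanging $i$ and $j$ shows that they are antisymmetric, so $\gamma_{ij}=f_i-f_j$ for some $f_i$. By (\ref{disp}) and Step 3 the symmetry is a flow (\ref{flow}). The arrays (\ref{disp}) form a space of dimension $N-1$.\eop

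\begin{ex}
The equation $\rmi S_t=[S,S_{xx}]$, which arises as a continuum limit of spin chains \cite{holod}, has $\kappa_{ij}=\mu_{ij}$ and $M_{ijl}=3\mu_{ij}\mu_{jl}\mu_{li}$. It therefore has no local symmetry of order at least three on any orbit $\cO$ with $N\geq3$.
\end{ex}

\section{Orthogonal and Symplectic Reductions of GHF}\label{reduction}

A reduction can have symmetries that the full equation lacks. We examine this for the orthogonal and symplectic reductions of \cite{valchev}. With $q$ normalized to $1$, consider
\begin{equation}
\rmi S_t=a[S,S_{xx}]+c(S^2S_xS)_x,\qquad S^3=S,\qquad S\in\mathfrak g,
\label{red}\end{equation}
where $\mathfrak g$ is $\mathfrak o(n,\bbc)$ or $\mathfrak{sp}(n,\bbc)$. The Lax pair of \cite{valchev} requires $c=3a/2$.

Let $r$ be the multiplicity of the eigenvalue $1$ and $s=n-2r$ that of $0$. We assume $r,s\geq1$, and $r\geq2$ in the orthogonal case, since otherwise the term with $c$ vanishes. Now $\fm$ is the sum of the eigenspaces $\fm_{\pm1},\fm_{\pm2}$ of $\ad_S$ in $\mathfrak g$, and $\kappa$ equals $a$ on $\fm_1$ and $2a-c$ on $\fm_2$. Invariance refers to $\mathrm O(n,\bbc)$ or $\mathrm{Sp}(n,\bbc)$. The space $\fm_1$ is $\bbc^r\otimes\bbc^s$, and $\fm_2$ is the exterior or symmetric square of $\bbc^r$. So the four eigenspaces are irreducible and inequivalent under the centralizer of $S$, and formulas (\ref{bracket})--(\ref{main}) remain valid.

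Call the orbit \emph{exceptional} if $\mathfrak g$ is symplectic and $r=1$, or if $\mathfrak g$ is orthogonal and $s=1$. It is classical that these orbits carry a larger transitive group \cite{onishchik}. This produces the following two examples.

\begin{ex}{\bf (Symplectic case, $r=1$)}\label{e_sp}
Let $P$ be any projector of rank one and $P^*$ its symplectic adjoint. Lines are isotropic, so $P^*P=PP^*=0$. Hence $P\mapsto S=P-P^*$ is a bijection onto the orbit, with inverse $P=(S^2+S)/2$. The Heisenberg equation $\rmi P_t=a[P,P_{xx}]$ becomes $\rmi S_t=a([P,P_x]+[P^*,P^*_x])_x$. Here $\kappa=a$ on both $\fm_1$ and $\fm_2$, so this is (\ref{red}) with $c=a$.
\end{ex}

\begin{ex}{\bf (Orthogonal case, $s=1$)}\label{e_so}
The skew-symmetric matrices $J$ of size $n+1$ with $J^2=I$ are
\[J=\begin{pmatrix}S&\rmi e\\-\rmi e^T&0\end{pmatrix},\qquad ee^T=P_0:=I-S^2,\]
with $S$ in the orbit. The two choices of $e$ differ by conjugation with $\diag(I,-1)$. The Heisenberg equation $\rmi J_t=\frac a2[J,J_{xx}]$ becomes $\rmi S_t=\frac a2([S,S_x]+[P_0,(P_0)_x])_x$. This is again (\ref{red}) with $c=a$.
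\end{ex}

\begin{theo}\label{th_red}
Equation (\ref{red}) has a dispersive symmetry of order at least three if and only if $c=3a/2$, or the orbit is exceptional and $c=a$. In these cases it has dispersive symmetries of every order.
\end{theo}
\pf Let $c=3a/2$ and take $f(z)=\int_0^z(y^4-y^2)^{m-1}\mathrm dy$ in Theorem \ref{th_lax}. The operator $\cL$ is formally skew-adjoint and $f$ is odd, so $W_{m-1}\in\mathfrak g$. Since $f(1)\neq f(0)$, the flow is a dispersive symmetry of order $m$. For $c=a$ on an exceptional orbit, transport the Heisenberg hierarchy by the equivariant maps of Examples \ref{e_sp} and \ref{e_so}.

Conversely, let $2c\neq3a$ and let $\eta$ be an invariant symmetry of weight at least three. In the usual notation for roots, $\epsilon_i(S)=1$ for $i\leq r$ and $\epsilon_i(S)=0$ otherwise. Choose
\[(\rho_1,\rho_2)=\begin{cases}(\epsilon_1-\epsilon_{r+1},\ \epsilon_2+\epsilon_{r+1})&\mbox{if the orbit is not exceptional},\\
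(\epsilon_1-\epsilon_2,\ \epsilon_1+\epsilon_2)&\mbox{in the symplectic case with }r=1,\\
(\epsilon_1,\ \epsilon_2)&\mbox{in the orthogonal case with }s=1.\end{cases}\]
In each case the roots of $\fm$ in the plane of $\rho_1,\rho_2$ are $\pm\rho_1,\pm\rho_2,\pm(\rho_1+\rho_2)$. Label $\rho_1,\rho_2,\rho_1+\rho_2$ by $12,23,13$. Then $\mu_{12}=\mu_{23}=1$, $\kappa_{12}=\kappa_{23}=a$, $\kappa_{13}=2a-c$ and $M_{123}=4c-6a\neq0$.

These six root spaces form the fixed subspace in $\fm$ of a torus, so Remark \ref{r_res} applies. They meet all four eigenspaces of $\ad_S$, so it is enough to show that $\sigma$ vanishes on them. If the orbit is not exceptional, they generate $\mathfrak{sl}(3,\bbc)$, and Lemma \ref{l_zero} applies to the restricted fields.

Let the orbit be exceptional and $c\neq a$. We check that the arguments needed from Section \ref{crit} are unchanged. At the point $u=E_{\rho_1}+E_{\rho_2}+E_{-\rho_1-\rho_2}$, with $u_j=0$ for $j\geq1$, we have
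\[v=(2c-3a)[E_{\rho_1}+E_{\rho_2},E_{-\rho_1-\rho_2}].\]
By invariance of the trace form, the Cartan component of $\Omega=[u,v]_\fk$ is a nonzero multiple of the vector dual to $\rho_1-\rho_2$. The roots $\rho_1$ and $\rho_2$ have equal length. So the diagonal entries of $\ad_\Omega$ at $12,23,13$ are proportional to $1,-1,0$, as are the numbers $\omega_i-\omega_j$. Two of the six roots differ by one of the six exactly when they are adjacent. Hence the proof of Lemma \ref{l_arc}(b) applies, and shows that $\sigma=0$ at $12,21,23,32$.

The root spaces of $\rho_1,\rho_2,\rho_1+\rho_2$ have the commutation relations of $E_{12},E_{23},E_{13}$, and no other nonnegative integer combination of $\rho_1,\rho_2$ is a root. So Lemma \ref{l_div} holds, and Case 1 gives $\sigma_{13}=0$ when $a\neq0$. The root spaces of $\rho_1$ and $-\rho_2$ form the standard module of the $\mathfrak{sl}(2,\bbc)$ belonging to $\rho_1+\rho_2$. So Case 3 gives $\sigma_{13}=0$ when $a=0$. Changing the signs of the roots gives $\sigma_{31}=0$.\eop

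\section{Conclusion}

For diagonalizable $S$, condition (\ref{manakov}) is necessary and sufficient for equation (\ref{ghf}) to have a dispersive symmetry of order at least three. When $\kappa$ is invertible, it is necessary and sufficient for any local symmetry of such order. For the cubic constraint this turns the main theorem of \cite{valchev} into an equivalence. The Lax pairs and their hierarchies exist for every polynomial constraint, so the restriction $q(p^2+4q)\neq0$ is not needed for them. The only further integrable cases among the reductions (\ref{red}) are Heisenberg equations of larger groups.

We have not proved necessity on orbits of nondiagonalizable matrices. When some $\kappa_{ij}$ vanish, our converse covers only dispersive symmetries. It would also be interesting to find the criterion for all semisimple orbits of simple Lie algebras. Theorem \ref{th_red} shows that Manakov's condition alone does not give the complete list there.

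\end{document}
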